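# Regular clique-saturated graphs of every large order, with degree of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $r\ge3$ and every sufficiently large $n$, we construct a regular $K_r$-saturated graph on $n$ vertices with degree at most $(\sqrt8+o(1))\sqrt{(r-2)n}$. This is optimal up to the absolute factor $\sqrt 8$. More generally, every degree $d$ with $nd$ even is attained, from this threshold up to a small constant multiple of $n$. Even without regularity, the construction improves the maximum degree bound $2r\sqrt n$ of Alon, Erdős, Holzman and Krivelevich to the correct order $\sqrt{rn}$.

## 1. Introduction

A graph is *$K_r$-saturated* if it is $K_r$-free and adding any missing edge creates a $K_r$. Let $\operatorname{rsat}(n,K_r)$ be the least number of edges in a regular $K_r$-saturated graph on $n$ vertices, if such a graph exists. Gerbner, Patkós, Tuza and Vizer [3] asked for which $n$ it exists and how large it is. The best previous results I know of are the following.

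- Gerbner et al. [3] proved existence for $r=3$ and all large $n$. For every $r$ they proved the lower bound $\Omega(n^{3/2})$, and the upper bound $O_r(n^2(\log\log n)^2/\log n)$ along an infinite sequence of $n$.
- Timmons [6] proved existence for $r=4,5$ and all $n>59$. For larger $r$ he proved existence in certain residue classes of $n$, about two thirds of them when $r$ is large. These graphs have quadratically many edges.
- As noted in [6], the sum-free sets of Haviv and Levy [5], which extend work of Hanson and Seyffarth [4], give $\operatorname{rsat}(n,K_3)=\Theta(n^{3/2})$ for all large $n$.
- Without requiring regularity, Alon, Erdős, Holzman and Krivelevich [1] constructed $K_r$-saturated graphs of maximum degree at most $2r\sqrt n$ for all large $n$. For $r=3$, Füredi and Seress [2] obtained $(2/\sqrt3+o(1))\sqrt n$.

Our main result prescribes both the order and the degree.

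**Theorem 1.** For every $r\ge3$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $n,d$ are positive integers, $nd$ is even, and
$$\sqrt{(8+\varepsilon)(r-2)n}\ \le\ d\ \le\ \delta n,$$
then there is a $d$-regular $K_r$-saturated graph on $n$ vertices.

**Corollary 2.** For every fixed $r\ge3$, the number $\operatorname{rsat}(n,K_r)$ exists for all sufficiently large $n$, and
$$\left(\tfrac12-o(1)\right)\sqrt{r-2}\;n^{3/2}\le \operatorname{rsat}(n,K_r)\le\left(\sqrt2+o(1)\right)\sqrt{r-2}\;n^{3/2}.$$
The least maximum degree of an $n$-vertex $K_r$-saturated graph lies between $(1-o(1))\sqrt{(r-2)n}$ and $(\sqrt8+o(1))\sqrt{(r-2)n}$.

*Proof.* For existence and the upper bounds, take the least even $d$ allowed by Theorem 1, with $\varepsilon$ arbitrarily small.

The lower bounds come from a standard count, also used in [3]. In a $K_r$-saturated graph, nonadjacent vertices have at least $r-2$ common neighbours. Counting paths of length two from one vertex shows that the maximum degree $\Delta$ satisfies $\Delta(\Delta-1)\ge(r-2)(n-1-\Delta)$. Hence $\Delta\ge\sqrt{(r-2)n}-(r-2)$. ∎

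Compared with the results above, the following are new:

1. existence for all large $n$ when $r\ge6$;
2. the order $n^{3/2}$ when $r\ge4$;
3. the optimal dependence $\sqrt r$ on the clique size, even for irregular graphs;
4. the realization of every admissible degree in the range of Theorem 1.

We do not determine the exact asymptotic constant.

**Conventions and outline.** Put $t=r-2$. A *witness* for two vertices is a $t$-clique in their common neighbourhood. A $K_{t+2}$-free graph is saturated exactly when every nonadjacent pair has a witness.

We place the vertices in the cells of a square grid, with edges only inside rows and columns. Each row and column is modelled on a fixed graph of "types" (Section 3). Two vertices in different rows and columns find a witness in the cell where the row of one meets the column of the other. We leave certain independent sets unfinished. Filling them with triangle-free graphs of prescribed degrees (Section 2) makes the whole graph exactly regular (Section 4).

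Placing bounded gadgets over a geometry of diameter two is in the spirit of [1, 2]. The graph $H_0$ in Section 3 is based on the classical line digraph, or shift graph, construction. The proof uses no outside results.

## 2. Maximal triangle-free graphs with prescribed degrees

**Lemma 3.** Let $N$ be sufficiently large, and let $V$ be partitioned into $100$ classes of size $N$. Suppose $f:V\to\mathbb Z$ has even sum and $|f(v)-11N|\le N/100$ for all $v$. Then there is a triangle-free graph on $V$ in which every class is independent, every $v$ has degree $f(v)$, and every two nonadjacent vertices have a common neighbour.

*Proof.* Put $m=5N$. Group the classes into ten sets $X_i,Y_i$ $(i\in\mathbb Z_5)$, each a union of ten classes. Cover $X_i\cup Y_i$ by $m$ disjoint $4$-cycles, each alternating between $X_i$ and $Y_i$. Call these the *squares of level $i$*. Every two squares on consecutive levels will be joined by a *link*, and there will be no other edges. In particular, the classes will be independent.

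**Links.** Label two squares so that their opposite pairs are $\{u_1,u_2\},\{u_3,u_4\}$ and $\{w_1,w_2\},\{w_3,w_4\}$. A link is one of the edge sets
$$\begin{aligned}
\text{plain:}&\quad u_1w_1,\ u_2w_3,\ u_3w_2,\ u_4w_4;\\
\text{marked:}&\quad u_1w_1,\ u_2w_1,\ u_3w_2,\ u_4w_3,\ u_4w_4.
\end{aligned}$$
A plain link contributes one to each degree. A marked link contributes one more at $u_4$ and at $w_1$. By choosing the labellings, we can make these any prescribed vertices of the two squares.

No vertex is linked to two adjacent vertices of a square, and the levels form a $5$-cycle. So every choice of links gives a triangle-free graph.

Nonadjacent vertices $u_p,w_q$ in linked squares have a common neighbour. This is clear if $w_q$ is adjacent to a link-neighbour of $u_p$. In a plain link, the remaining pairs are $u_1w_2,u_2w_4,u_3w_1,u_4w_3$, with respective common neighbours $u_3,u_4,u_1,u_2$. In a marked link they are $u_1w_2,u_2w_2,u_3w_1$, with respective common neighbours $u_3,u_3,u_1$.

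**Degrees.** Put $e(v)=f(v)-2m-2$, and let $g(Q)=\sum_{v\in Q}e(v)$ for a square $Q$. For large $N$,
$$|e(v)-N|\le N/80,\qquad |g(Q)-4N|\le N/20.$$
It suffices to put each square $Q$ in exactly $g(Q)$ marked links. We can then label these links so that each $v\in Q$ receives the extra degree $e(v)$ times.

Let $F_i$ be the sum of $g$ over level $i$, and set
$$E_i=\tfrac12(F_i+F_{i+1}-F_{i+2}+F_{i+3}-F_{i+4}).$$
These are integers, because $\sum_iF_i$ is even. They satisfy
$$E_{i-1}+E_i=F_i,\qquad |E_i/m-2N|\le N/8.$$
Number the squares of level $i$ by the residues modulo $m$. For such a square $Q$, let $g^+(Q)$ count the integers in $[0,E_i)$ having the residue of $Q$, and put $g^-(Q)=g(Q)-g^+(Q)$. Both numbers lie in $[7N/4,9N/4]$.

The sum of $g^-$ over level $i+1$ is $F_{i+1}-E_{i+1}=E_i$. We may therefore partition the integers in $[0,E_i)$ into intervals of lengths $g^-(Q')$, one for each square $Q'$ of level $i+1$. Mark the links from $Q'$ to those squares of level $i$ whose residues occur in its interval. Each interval is shorter than $m$, so no residue repeats within it. Every square $Q$ now has $g^+(Q)$ marked links to the next level and $g^-(Q)$ to the previous level, as required.

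**The remaining pairs.** Make all other links plain, choosing their labellings uniformly and independently. Opposite vertices of a square have a common neighbour. Let $u,v$ lie in distinct squares that are not linked. Some level is consecutive to both of their levels. At least $m-2(9N/4)=N/2$ squares on that level have plain links to both of their squares. Each of these squares independently contains a common neighbour of $u,v$ with probability $1/4$. Since $(100N)^2(3/4)^{N/2}<1$ for large $N$, some choice works for all pairs. ∎

## 3. The graph of types

**Lemma 4.** Let $t\ge1$ and $k\ge101$, and put $D=2tk+t+10$. There is a finite $K_{t+2}$-free graph $\Gamma$, whose vertices we call *types*, with the following structure. Each type is *heavy* or *light*, and both kinds occur. Each type has a *colour* in $\mathbb Z_k$, and light types have colour $0$. Moreover:

- **(T1)** Every heavy type has exactly $D-11$ heavy neighbours. Every light type has exactly $D$ heavy neighbours.
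- **(T2)** The heavy types are partitioned into monochromatic $t$-cliques, called *blocks*. Each block $B$ has a *target* $\operatorname{tar}(B)\in\mathbb Z_k$, and each pair (colour, target) belongs to the same number $\mu$ of blocks. For all $c,s\in\mathbb Z_k$, every type of colour $s$ is adjacent to all of some block of colour $c$ and target $s$.
- **(T3)** The heavy types are also partitioned into independent sets of size $100$, called *holes*. The colours in a hole are $c,c+1,\dots,c+99$ for some $c$, and every $c\in\mathbb Z_k$ arises in this way. For each hole $W$ there is a $(t-1)$-clique $A_W$ that is exactly the common neighbourhood of any two distinct members of $W$.
- **(T4)** Any two distinct nonadjacent types that do not lie in a common hole have a witness.

*Proof.* **Step 1: heavy types.** Let $\Omega=\{1,\dots,t\}\times\mathbb Z_k$. Define a graph $H_0$ on $\mathbb Z_4\times\Omega\times\Omega$ as follows. The vertex $(p,\sigma,\tau)$ lies in *layer* $p$, and its colour is the second coordinate of $\tau$. The blocks are the sets
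$$B(p,\sigma,c)=\{(p,\sigma,(\beta,c)):1\le\beta\le t\}.$$
The target of $B(p,\sigma,c)$ is the second coordinate of $\sigma$. Make each block a clique, and add all edges
$$(p,\sigma,\tau)\sim(p+1,\tau,\upsilon)\qquad(p\in\mathbb Z_4;\ \sigma,\tau,\upsilon\in\Omega).$$
The graph $H_0$ is regular of degree $2tk+t-1=D-11$. It satisfies (T2), since $(p,\sigma,\tau)$ is adjacent to all of $B(p+1,\tau,c)$ for every $c$.

A clique of $H_0$ lies in two consecutive layers $p,p+1$, and its part in either layer lies in one block. If it meets both layers, its vertices in layer $p$ agree in both $\sigma$ and $\tau$, so there is only one of them. Hence $H_0$ is $K_{t+2}$-free.

A *sector* is a disjoint union of $100$ copies of $H_0$, numbered $0,\dots,99$. Let $H$ be a disjoint union of $D+t+4$ sectors. Its vertices are the heavy types. In each sector, and for each $(p,\sigma,(\beta,c))$, form a hole by taking $(p,\sigma,(\beta,c+z))$ from copy $z$, for $z=0,\dots,99$. These holes partition $V(H)$. Distinct members of a hole are nonadjacent and have no common neighbour in $H$.

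A *pad* is a subset of layer $0$ of one copy of $H_0$ that contains all $tk$ vertices $(0,(1,0),\tau)$, $\tau\in\Omega$. A pad spans no $K_{t+1}$ and meets each hole at most once. It contains a block of target $0$ in every colour. Each sector has pads of all sizes from $tk$ to $t^2k^2$, and hence of all sizes from $D-100$ to $D$.

All further vertices will be light. Each will have exactly $D$ heavy neighbours, including a whole pad. This ensures (T1) and (T2).

**Step 2: the cliques $A_W$.** For each hole $W$, add a new $(t-1)$-clique $A_W$, which is empty if $t=1$. Join each of its vertices to all of $W$ and to a pad of size $D-100$. Choose these $t-1$ pads in distinct sectors, all different from the sector of $W$. Call the resulting graph $C$.

A clique of $C$ with at least two light vertices lies in some $A_W\cup W$, so has at most $t$ vertices. A clique with exactly one light vertex has at most $t$ heavy vertices. Thus $C$ is $K_{t+2}$-free. It satisfies (T3), because a pad meets each hole at most once. Also, the closed neighbourhood of any vertex of $C$ meets at most two sectors.

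**Step 3: templates.** Call $S\subseteq V(C)$ *admissible* if it has exactly $D$ heavy vertices, contains a pad, meets each hole at most once, and spans no $K_{t+1}$. For example, any pad of size $D$ is admissible. Consider two kinds of *request*:

- (a) a nonadjacent pair $Y=\{u,v\}$ of $C$ that is not contained in a hole;
- (b) an admissible set $S_0$ together with a singleton $Y=\{v\}$, where $v\in V(C)\setminus S_0$.

For each request, choose $t$ sectors that miss the closed neighbourhood of $Y$ and, in case (b), also miss $S_0$. This is possible because at most $D+4$ sectors are excluded. In the $j$th chosen sector, take a pad whose union $S_j$ with $Y$ has exactly $D$ heavy vertices.

Then $S_1,\dots,S_t$ are distinct admissible sets, and any two intersect exactly in $Y$. In case (b), all of them are disjoint from $S_0$. The *template* of the request is the indexed family $(S_1,\dots,S_t)$ in case (a), and $(S_0,S_1,\dots,S_t)$ in case (b).

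**Step 4: hubs.** Let $\mathcal T$ be the finite set of templates, and let $\mathbf e_T$ $(T\in\mathcal T)$ be the standard generators of $\mathbb Z_{t+1}^{\mathcal T}$. For each admissible $S$ and each $\xi\in\mathbb Z_{t+1}^{\mathcal T}$, add a vertex $(S,\xi)$, called a *hub*, whose neighbourhood in $C$ is $S$. For each template $T=(S_j)_{j\in I}$ and each $\xi$, put a clique on
$$\{(S_j,\ \xi+j\mathbf e_T):j\in I\}.\tag{1}$$

For fixed $T$ these cliques are vertex-disjoint, because the $S_j$ are distinct. Along an edge of (1), the vector changes in coordinate $T$ and in no other coordinate. The three changes around a triangle of hubs sum to zero, so its three edges belong to the same template. Consequently every clique of at least two hubs lies in one of the cliques (1).

The graph is still $K_{t+2}$-free. A clique with exactly one hub has at most $t+1$ vertices, by admissibility. Consider a clique with at least two hubs. If one of them has index $0$ in the template, the clique has no vertex of $C$, so it has at most $t+1$ vertices. Otherwise it has at most $t$ hubs, and its remaining vertices lie in the independent set $Y$.

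For a request of kind (a), the clique (1) is a witness for $Y$. For a hub $(S,\xi)$ and a vertex $v\in V(C)\setminus S$, use the template of the request $(S,\{v\})$. The members of (1) with $1\le j\le t$ then form a witness.

Finally, add edges between hubs, one at a time, for as long as this can be done without creating a $K_{t+2}$. Call the result $\Gamma$. Every nonadjacent pair of hubs now has a witness, so (T4) holds. No hub has two neighbours in a hole, so (T3) still holds. ∎

## 4. Proof of Theorem 1

### 4.1 Parameters

With $D=2tk+t+10$, the quantity
$$\kappa=\frac{2D^2(k+1)}{t^2k^3}$$
tends to $8$ as $k\to\infty$. Fix an odd $k\ge101$ with $\kappa<8+\varepsilon$, and take $\Gamma$ from Lemma 4. It has $h=k^2\mu t$ heavy types. Put
$$J=\{0,1,\dots,(k-1)/2\}\subseteq\mathbb Z_k,\qquad M=\mu(k+1)/2.$$
Let $L$ be $t+2$ times the number of light types. All these constants depend only on $t$ and $\varepsilon$.

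Let $n,d$ satisfy the hypotheses of the theorem. Asymptotic notation in this section refers to $\delta\to0$, uniformly over such pairs. We have $n/d\ge1/\delta\to\infty$ and $d\ge8n/d\to\infty$. Define
$$b=\left\lfloor\frac{2Dn}{khd}\right\rfloor,\qquad a=kb,\qquad N=\left\lfloor\frac{n/a-L}{h}\right\rfloor,\qquad \rho=n-ahN.$$
Then $b,N\to\infty$, and
$$d=(2D+o(1))N,\qquad aL\le\rho<a(L+h).\tag{2}$$
Moreover,
$$\frac{bM}{N}=(1+o(1))\frac{4D^2Mn}{khd^2}=(1+o(1))\frac{\kappa tn}{d^2}\le\frac{\kappa}{8+\varepsilon}+o(1).$$
Thus $R:=N-bM\to\infty$. We may assume that $R\ge L+h+2$ and $b\ge L$.

### 4.2 The vertices

Take a grid whose rows and columns are indexed by $\mathbb Z_a$. Give the cell $(i,j)$ the colour $j-i\pmod k$. Each row and each column has $b$ cells of every colour.

Every vertex will lie in a cell and will have a *row type* and a *column type* in $\Gamma$. For a heavy type $x$, the *row class* $(i,x)$ consists of the vertices in row $i$ with row type $x$. *Column classes* are defined in the same way. We create the vertices in three stages.

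**Servers.** In every cell, consider each ordered pair $(B,B')$ of blocks that have the colour of the cell and satisfy
$$\operatorname{tar}(B')-\operatorname{tar}(B)\in J.$$
Put $t$ new vertices in the cell, with row types running through $B$ and column types running through $B'$. These are the *servers of $(B,B')$*. This stage puts exactly $bM$ vertices in every row class and every column class.

**Fillers.** Fix a permutation $\pi$ of the heavy types that acts as a single cycle on the heavy types of each colour. Perform rounds $\ell=0,1,\dots,R-1$. In round $\ell$, for every $i\in\mathbb Z_a$ and every heavy type $x$, create a vertex with row type $x$ and column type $\pi^\ell(x)$ in the cell
$$(i,\ i+k\ell+c),$$
where $c\in\{0,\dots,k-1\}$ represents the colour of $x$. Each round adds one vertex to every row class and every column class. All classes now have size $N$, so there are $ahN$ vertices.

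**Splitting.** Fix a heavy type $x_0$ of colour $0$. Let $\lambda_2,\lambda_3,\dots$ run cyclically through the light types. Each round has $a$ fillers of row type $x_0$, one in every row and one in every column. List these fillers round by round, starting with round $2$, and select the first $\rho$. By (2), the selection includes all those from rounds $2,\dots,L+1$, and none after round $L+h+1$.

Replace each selected vertex, say from round $\ell$ and with types $(x_0,y)$, by two vertices in the same cell, with types $(x_0,\lambda_\ell)$ and $(\lambda_\ell,y)$. This preserves all class sizes.

There are now exactly $n$ vertices, and the following hold.

- **(V1)** Both types of a vertex have the colour of its cell, and at least one of them is heavy.
- **(V2)** Every row class has size $N$, and each row has at most $L+h$ vertices of light row type. The same holds for columns.
- **(V3)** In every row, every type occurs as a row type in at least $t+2$ different cells. The same holds for columns.
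- **(V4)** Every cell has $O(1+N/b)=o(N)$ vertices.

To check (V3), note that a heavy type occurs among the servers in $b\ge t+2$ cells of each row and column. A light type equals $\lambda_\ell$ for $t+2$ values of $\ell\in\{2,\dots,L+1\}$, and these values give different cells because $b\ge L$. For (V4), a cell has $O(1)$ servers, and it receives $O(1)$ vertices from each of at most $\lceil R/b\rceil$ rounds.

### 4.3 The edges

Define a graph $G_0$ by joining two distinct vertices in exactly the following cases:

- they lie in different cells of one row, and their row types are adjacent in $\Gamma$;
- they lie in different cells of one column, and their column types are adjacent in $\Gamma$;
- they lie in the same cell, their row types are adjacent, and their column types are adjacent.

Let $\eta(v)\in\{1,2\}$ count how many of the two types of $v$ are heavy. By (T1), (V2) and (V4),
$$\deg_{G_0}(v)=(2D-11\eta(v)+o(1))N$$
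uniformly in $v$. Together with (2), this gives
$$d-\deg_{G_0}(v)=(11\eta(v)+o(1))N.\tag{3}$$

For a row $i$ and a hole $W$, let the *row pocket* $P(i,W)$ be the union of the row classes $(i,x)$ with $x\in W$. Define *column pockets* $P'(j,W)$ in the same way. Each pocket consists of $100$ classes of size $N$. A vertex $v$ lies in exactly $\eta(v)$ pockets, at most one of each kind. We will supply the missing degree (3) inside the pockets. The next claim handles parity.

**Claim.** The intersection graph of the pockets is connected.

*Proof.* The fillers of rounds $0$ and $1$ were not split. Every hole $W$ has two types whose colours are represented by consecutive integers $c,c+1\in\{0,\dots,k-1\}$. Round $0$ shows that $P(i,W)$ meets both $P'(i+c,W)$ and $P'(i+c+1,W)$, for every $i$. So all pockets belonging to $W$ lie in one component.

Round $1$ shows that the holes containing $x$ and $\pi(x)$ give the same component. Hence all holes containing a type of a given colour give the same component. By (T3), for every $c$ some hole contains both colours $c$ and $c+1$. So there is only one component. ∎

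Divide $d-\deg_{G_0}(v)$ as evenly as possible into integers $f_P(v)$, one for each pocket $P$ containing $v$. The sum of all these integers is $nd-2e(G_0)$, which is even.

Take a rooted spanning tree of the intersection graph, and process its non-root pockets from the leaves towards the root. If the current pocket $P$ has odd sum $\sum_{v\in P}f_P(v)$, choose a vertex $v$ shared with its parent $P^*$, and move one unit from $f_P(v)$ to $f_{P^*}(v)$. At the end every non-root pocket has even sum, and therefore so does the root. A vertex lies in at most two pockets, so it is used at most once. By (3), we still have $f_P(v)=(11+o(1))N$ uniformly.

For small enough $\delta$, Lemma 3 now gives a graph $G_P$ on each pocket $P$, with degrees $f_P$. Let
$$G=G_0\cup\bigcup_PG_P.$$

Consider an edge of $G_P$, where $P$ is a row pocket. Its ends have distinct row types in one hole. These types are nonadjacent, so the edge is not in $G_0$. They also have distinct colours, so by (V1) the ends lie in different cells of the row, and hence in different columns. The symmetric statements hold for column pockets. The union defining $G$ is therefore edge-disjoint, and **$G$ is $d$-regular**.

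The same observation gives the following fact, and its analogue for columns.

- **(E)** If two vertices of one row are adjacent in $G$, then either their row types are adjacent in $\Gamma$, or they are adjacent in $G_P$ for a row pocket $P$. In both cases their row types are distinct.

### 4.4 $G$ is $K_{t+2}$-free

Every two adjacent vertices share a row or a column. It follows that every clique lies in a single row or a single column. Indeed, if two of its vertices lie in different cells of one row, a vertex outside that row cannot share a column with both. If there is no such pair, all its vertices share a column.

Let $X$ be a clique in a row; the argument for columns is identical. By (E), its vertices have distinct row types. If no two of them lie in the same row pocket, their row types form a clique of $\Gamma$, so $|X|\le t+1$.

Otherwise, let $u,v\in X$ be distinct vertices of $P=P(i,W)$. By (E) and the independence of $W$, we have $G[P]=G_P$. This graph is triangle-free, so no other vertex of $X$ lies in $P$. By (E) again, the row type of every other vertex of $X$ is adjacent to the row types of both $u$ and $v$. By (T3) it lies in $A_W$. Hence $|X|\le2+(t-1)=t+1$.

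### 4.5 Every nonadjacent pair has a witness

Let $u,v$ be distinct nonadjacent vertices of $G$.

**Case 1: $u,v$ share neither a row nor a column.** Let $s,s'$ be the colours of their respective cells. Since $J\cup(-J)=\mathbb Z_k$, we may assume $s'-s\in J$, exchanging $u$ and $v$ if necessary. Let $i$ be the row of $u$, let $j$ be the column of $v$, and let $c$ be the colour of the cell $(i,j)$. This cell contains neither $u$ nor $v$.

By (V1) and (T2), the row type of $u$ is adjacent to all of a block $B$ of colour $c$ and target $s$. Likewise, the column type of $v$ is adjacent to all of a block $B'$ of colour $c$ and target $s'$. The $t$ servers of $(B,B')$ in the cell $(i,j)$ form a clique, and each is adjacent to both $u$ and $v$. They form a witness.

**Case 2: $u,v$ share a row or a column.** They are nonadjacent in $G_0$. So either they share a row and have nonadjacent (possibly equal) row types, or the same holds for columns. The two arguments are identical, so assume that they lie in row $i$ and have nonadjacent row types $x,y$.

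Suppose first that $x=y$, or that no hole contains both $x$ and $y$. By (T2) or (T4), some $t$-clique of $\Gamma$ is adjacent to both $x$ and $y$. By (V3), we can choose $t$ vertices in row $i$ with these row types, lying in distinct cells that contain neither $u$ nor $v$. They form a witness.

Finally, suppose that $x,y$ are distinct members of a hole $W$. By Lemma 3, the vertices $u,v$ have a common neighbour $w$ in the pocket $P(i,W)$. By (V3), we can choose $t-1$ vertices in row $i$ whose row types run through $A_W$, lying in distinct cells that contain none of $u,v,w$. By (T3), they form a clique and are adjacent to $u$, $v$ and $w$. Together with $w$, they form a witness.

Thus $G$ is a $d$-regular $K_{t+2}$-saturated graph on $n$ vertices. This proves Theorem 1. ∎
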